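\documentclass[runningheads,a4paper]{llncs}
\usepackage{amsmath,amssymb}
\usepackage{times}
\DeclareMathOperator{\med}{med}
\renewenvironment{proof}{\noindent{\bf Proof. }}{\hfill$\Box$\par\medskip}

\title{Exact Schedulability Analysis for Self-Suspending Systems Is
  PSPACE-Complete}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Schedulability Analysis with Self-Suspension Is PSPACE-Complete}
\institute{}
\begin{document}
\maketitle

\begin{abstract}
  This note determines the complexity of deciding whether a system of
  constrained-deadline sporadic self-suspending tasks meets all its
  deadlines on one preemptive processor. The problem is PSPACE-complete
  in both the dynamic and the segmented suspension model, under both
  fixed-priority and earliest-deadline-first scheduling. All four cases
  are hard already for implicit deadlines. Under rate-monotonic
  priorities, one suspension interval per segmented task is enough. For
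  the dynamic model under fixed priorities, we also identify the
  worst-case release and suspension patterns and derive an exact test
  from them. We show that this case is strongly coNP-hard, so no exact
  test runs in pseudo-polynomial time unless P${}={}$NP.
\end{abstract}

\section{Introduction and Models}

We study $n$ sporadic tasks $\tau_1,\ldots,\tau_n$ on one preemptive
processor. Task $\tau_i$ releases jobs at least $T_i$ time units apart,
and $T_i$ is called its period. Each job executes for at most $C_i$, the
worst-case execution time (WCET), and must finish within $D_i$ of its
release. Deadlines are \emph{constrained} throughout, i.e., $D_i\le T_i$.
They are \emph{implicit} if $D_i=T_i$ for all $i$. The parameters are
integers written in binary, and time is continuous.

A job may suspend itself, and it cannot execute while suspended. In the
\emph{dynamic} model, a job of $\tau_i$ may suspend at any moment and any
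finite number of times, for a total of at most $S_i$. In the
\emph{segmented} model, a vector $(C_i^1,S_i^1,C_i^2,\ldots,C_i^{m_i})$
gives upper bounds on the lengths of alternating computation segments and
suspension intervals. Then $C_i$ and $S_i$ denote the two totals. A
segment \emph{arrives} when the preceding suspension, which may have
length zero, ends.

Under fixed-priority (FP) scheduling, a smaller index means a higher
priority. The priorities are rate-monotonic (RM) if $T_1<\cdots<T_n$. Under
earliest-deadline-first (EDF) scheduling, jobs are ordered by absolute
deadline, with ties broken by task index. A \emph{run} is the schedule of
a finite set of jobs whose releases, executions, and suspensions respect
the parameters. The system is \emph{schedulable} if no run misses a
deadline. We may assume that releases stop at the first missed deadline,
so that a task never has two pending jobs.

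Without suspensions, FP schedulability is governed by the critical instant
of Liu and Layland~\cite{LL73}. It has a pseudo-polynomial test and is
weakly NP-complete~\cite{EY17}. EDF schedulability without suspensions is
easy for implicit deadlines~\cite{LL73} and strongly coNP-complete for
constrained deadlines~\cite{EY15}.

For the segmented model, Ridouard et al.~\cite{RRC04} proved that designing
a feasible schedule is strongly NP-hard. Nelissen et al.~\cite{NFRN15}
bounded FP response times by a mixed-integer linear program (MILP).
Chen~\cite{Chen16a,Chen16b} showed that this bound can be far from exact,
and that FP schedulability is strongly coNP-hard even if only $\tau_n$
suspends. Mohaqeqi et al.~\cite{MEY16} also studied hardness and exact
analysis in this setting. These results give lower bounds, but they do not
classify the general problem.

Less is known for the dynamic model. The available tests for sporadic
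tasks, e.g.,~\cite{CNH16,GBC24,GABC25}, are only sufficient, and the
analysis in~\cite{GSD25} concerns synchronous harmonic tasks. The review by
Chen et al.~\cite{review} leaves the complexity of the FP case open. We are
not aware of an earlier exact test for it.

\medskip\noindent{\bf Contribution:} We prove the following results.
\begin{itemize}
\item Section~\ref{sec:wc} gives the worst-case patterns and an exact test
  for the dynamic model under FP scheduling.
\item Section~\ref{sec:dyn} shows that this problem is strongly coNP-hard
  and PSPACE-hard, even with implicit deadlines, RM priorities, and
  arbitrarily small utilization.
\item Section~\ref{sec:seg} proves PSPACE-hardness for the segmented model
  with implicit deadlines, RM priorities, and at most one suspension
  interval per task.
\item Section~\ref{sec:complete} carries both PSPACE-hardness proofs over
  to EDF and proves membership in PSPACE. This gives the main result,
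  Theorem~\ref{thm:main}: all four problems are PSPACE-complete.
\end{itemize}

\section{Worst-Case Response Time under Dynamic Self-Suspension}
\label{sec:wc}

An instant is \emph{free} for a job if no higher-priority job executes at
that instant. A job of $\tau_i$ is \emph{lazy} if it is suspended at exactly
the free instants until it has used up $S_i$. It is \emph{lazy until $t$}
if it behaves in this way before $t$ and never suspends afterwards. Such
behaviour appears in known counterexamples to flawed
analyses~\cite{review}. We show that it is always the worst case. We write
$\med$ for the median of three numbers, which is non-decreasing in each of
them.

\begin{lemma}\label{lem:job}
  Let $J$ be a job of $\tau_i$ released no later than $a$, and let
  $t\ge a$. Let $y$ be the free time of $J$ in $[a,t)$, and let $\beta$ be
  the amount that $J$ executes after $t$. If $J$ is unfinished at $t$, then
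  $y<C_i+S_i$. Moreover,
  \[ \beta\le\med\{0,\;C_i,\;C_i+S_i-y\}. \]
  Equality holds if $J$ takes its WCET, is lazy at least until $t$, and has
  no free time between its release and $a$.
\end{lemma}
\begin{proof}
  A pending job executes or is suspended at every free instant. This gives
  the first claim, and it gives $y\le S_i+C_i-\beta$ if $\beta>0$. A lazy
  job is suspended for the first $S_i$ units of its free time and executes
  in the next $C_i$ units, which gives equality.
\end{proof}

Fix \emph{offsets} $o=(o_1,\ldots,o_{n-1})$ with $0\le o_i<T_i$, and
consider the periodic releases $o_i+T_i\mathbb Z$. Let $W_i(a,t)$ be the
total WCET of the jobs that $\tau_1,\ldots,\tau_i$ release in $[a,t)$. For
$t\le0$, define $B_0(t)=0$ and
\begin{equation}\label{eq:B}
\begin{split}
  B_i(t)=\med\{&B_{i-1}(t),\;B_{i-1}(t)+C_i,\\
  &B_{i-1}(a)+W_{i-1}(a,t)+C_i+S_i-(t-a)\},
\end{split}
\end{equation}
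where $a$ is the last periodic release of $\tau_i$ strictly before $t$. Let
$R(o)$ be the least $t>0$ with
\begin{equation}\label{eq:R}
  C_n+S_n+B_{n-1}(0)+W_{n-1}(0,t)\le t,
\end{equation}
or $\infty$ if there is none.

\begin{theorem}\label{thm:exact}
  Consider the dynamic model under FP scheduling, and suppose that
  $\tau_1,\ldots,\tau_{n-1}$ are schedulable. Then $\tau_n$ is schedulable
  if and only if $R(o)\le D_n$ for all $o$, and in that case its worst-case
  response time is $\sup_oR(o)$. To decide schedulability, it suffices to
  check offsets that are multiples of $1/n$.
\end{theorem}
\begin{proof}
  We first attain $R(o)$. Let each $\tau_i$ with $i<n$ follow the periodic
  releases from time $-(T_i+\cdots+T_{n-1})$ on. Let all these jobs take
  their WCET and be lazy until $0$. We claim that $B_i(t)$ is the remaining
  work at $t$ of the jobs of $\tau_1,\ldots,\tau_i$ released before $t$,
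  whenever $-(T_{i+1}+\cdots+T_{n-1})\le t\le0$. Indeed, by induction the
  job of $\tau_i$ released at $a$ has free time
  $t-a-B_{i-1}(a)-W_{i-1}(a,t)+B_{i-1}(t)$ in $[a,t)$, and
  Lemma~\ref{lem:job} yields Eq.~\eqref{eq:B}. No higher-priority job
  suspends after $0$. Hence a lazy job of $\tau_n$ that is released at $0$
  and takes its WCET finishes at $R(o)$.

  Conversely, take any run and any job $J$ of $\tau_n$, say released at $0$.
  Let $a_i$ be the last release of $\tau_i$ before $0$, or $-\infty$ if there
  is none, and put $o_i=\max\{0,a_i+T_i\}$. The higher-priority work released
  in $[0,t)$ is then at most $W_{n-1}(0,t)$. The $k$-th last job of $\tau_i$
  before $0$ is released no later than $o_i-kT_i$.

  For $t\le0$, let $X_i(t)$ be the amount executed after $t$ by the jobs of
  $\tau_1,\ldots,\tau_i$ released before $0$. We show by induction that
  $X_i(t)\le B_i(t)+W_i(t,0)$. Let $a=o_i-kT_i$ be as in Eq.~\eqref{eq:B}.
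  The last $k-1$ jobs of $\tau_i$ contribute at most $(k-1)C_i$. The jobs
  before the $k$-th last are finished by $a$. The $k$-th last job, if it
  exists, has free time $t-a-X_{i-1}(a)+X_{i-1}(t)$ in $[a,t)$. By
  Lemma~\ref{lem:job},
  \begin{equation}\label{eq:X}
  \begin{split}
    X_i(t)\le(k-1)C_i+\med\{&X_{i-1}(t),\;X_{i-1}(t)+C_i,\\
    &X_{i-1}(a)+C_i+S_i-(t-a)\}.
  \end{split}
  \end{equation}
  By the induction hypothesis, the right-hand side is at most
  $(k-1)C_i+B_i(t)+W_{i-1}(t,0)=B_i(t)+W_i(t,0)$. In particular,
  $X_{n-1}(0)\le B_{n-1}(0)$. So $J$ has free time at least $C_n+S_n$ in
  $[0,R(o))$ and finishes by $R(o)$.

  Finally, call an increasing bijection $\varphi:\mathbb R\to\mathbb R$
  with $\varphi(t+1)=\varphi(t)+1$ a \emph{warp}. Some warp fixes $0$ and
  sends all $n-1$ offsets to multiples of $1/n$. By Eq.~\eqref{eq:B},
  $t+B_i(t)$ is built from $t$ and release times by taking medians and
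  adding integers. These operations commute with $\varphi$, and $\varphi$
  preserves release counts. Hence $R(\varphi(o))=\varphi(R(o))$, while
  $\varphi(D_n)=D_n$.
\end{proof}

For example, take the tasks $(C_i,S_i,T_i)=(1,0,2)$ and $(5,5,20)$
from~\cite{review}, with $C_3=1$ and $S_3=0$. The offsets $(0,10)$ give
$B_2(0)=5$ and $R(o)=22$. For every fixed $n$, Theorem~\ref{thm:exact} is a
pseudo-polynomial test.

\section{Computational Complexity: Dynamic Self-Suspension}
\label{sec:dyn}

All tasks in our reductions have implicit deadlines. In every run that we
construct, all jobs take their WCET. The next lemma will show that only the
last task can miss a deadline.

\begin{lemma}\label{lem:light}
  Suppose that some tasks have periods at least $H$ and total WCET
  $E\le H/10$, and that no other work delays them. In either model, under FP
  or EDF, a ready job of these tasks finishes or suspends within $2E$. A job
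  that suspends for at most $\ell H$ in total, where $\ell$ is a positive
  integer, finishes within $2\ell H$ of its release.
\end{lemma}
\begin{proof}
  At most $k+1$ jobs of each task execute in an interval of length $kH$.
  So an interval of length $H$ contains at most $2E<H$ work of these tasks,
  and one of length $2\ell H$ contains at most $(2\ell+1)E<\ell H$.
\end{proof}

\subsection{Strong coNP-Hardness}

We reduce from the NP-complete problem VERTEX COVER~\cite{GJ79}. The input
is a graph with $\nu$ vertices and $\mu\ge1$ edges, and an integer
$1\le k<\nu$. The question is whether some $k$ vertices meet every edge.

Assign the first $\nu$ primes above $\nu$ to the vertices $w$ as $p_w$, and
let $N=4\nu\max_wp_w^2$. For an edge $e=uv$, each $p_w$ with $w\notin e$
divides at most one of the first $\nu$ multiples of $p_up_v$ above $N$. So
we can choose $P_e\in(N,5N/4]$ that is divisible by $p_w$ exactly when
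$w\in e$.

\begin{definition}[Reduction from VERTEX COVER]\label{def:vc}
  Let $A=10\mu$, $H=100\nu A$, and $D=NH+H/2$. Let
  $n_w=\lfloor N/p_w\rfloor+1$ and $I=3\mu+A\sum_wn_w$. Let $V_e$ be $A$
  times the number of pairs $(w,\ell)$ with $N<\ell p_w<P_e$. The tasks are:
  \begin{itemize}
  \item for each vertex $w$, a task with WCET $A$, no suspension, and period
    $p_wH$;
  \item for each edge $e$, a task with $C_e=1$, $T_e=(P_eH+kA)/2$, and
    $S_e=2T_e-D-V_e-A/2$;
  \item task $\tau_n$, with $C_n=1$, $S_n=D-I$, and $T_n=D$.
  \end{itemize}
\end{definition}

All these numbers are polynomially bounded. We have $0\le S_e\le NH/4$ and
$p_wH<NH/2<T_e<D<2T_e$. So RM orders the three groups as listed, and by
Lemma~\ref{lem:light} only $\tau_n$ can miss a deadline.

\begin{lemma}\label{lem:vc}
  Task $\tau_n$ can miss a deadline if and only if there is a vertex cover
  of size $k$.
\end{lemma}
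\begin{proof}
  Given a cover, rank the vertices from $1$ to $\nu$ with the cover first.
  The vertex $w$ of rank $r$ releases jobs at $-\mu-rA-\ell p_wH$ for
  $0\le\ell p_w\le2N$. Each of them executes immediately. Edge $e$ releases
  jobs at $-\mu-\ell T_e$ for $\ell=0,1,2$, which are lazy until $-D$. The
  interval $[-\mu-2T_e,-D)$ contains at least $V_e+A$ vertex work, where the
  last $A$ comes from an endpoint of $e$ in the cover. The first job of $e$
  thus has free time at most $S_e+\mu-A/2<S_e$ there, and does not execute
  before $-D$. The last vertex jobs fill $[-\mu-\nu A,-\mu)$ and the last
  edge jobs fill $[-\mu,0)$. So $[-D,0)$ contains $I$ units of
  higher-priority work, and a lazy job of $\tau_n$ released at $-D$ misses
  its deadline.

  Conversely, suppose that a job of $\tau_n$ released at $-D$ misses its
  deadline. Then more than $I-1$ higher-priority work executes in $[-D,0)$.
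  The vertex tasks execute continuously for at most $\nu A$, and
  $D+\nu A<n_wp_wH$. So at most $n_w$ jobs of $w$ execute in $[-D,0)$, and at
  most three jobs of each edge do. Therefore all these jobs exist, and in
  total less than $1$ unit of their WCET is not executed in $[-D,0)$.

  Number the jobs of $w$ backwards, where job $0$ is the last one that
  executes in $[-D,0)$. Let it be released at $-y_w$. Job $\ell$ is then
  released no later than $-y_w-\ell p_wH$. The $r$-th smallest $y_w$ exceeds
  $rA-1$, since $r$ jobs execute more than $rA-1$ in $[-y_w,0)$. We claim
  that the $k$ vertices with the smallest $y_w$ form a cover.

  Otherwise some edge $e=uv$ has $y_u>(k+1)A-1$ and $y_v>(k+2)A-1$. Put
  $a=-2T_e$. Only $u$ and $v$ can have a job with $\ell p_w=P_e$, and these
  two jobs are released before $a-A+1$ and $a-2A+1$, respectively. Let
  $[b,a)$ be the longest interval ending at $a$ that is filled by vertex
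  jobs; it may be empty. Then $b\ge a-\nu A$, and every vertex job that
  executes after $b$ is released at or after $b$. This excludes the jobs
  with $\ell p_w>P_e$. If $j$ of the two jobs with $\ell p_w=P_e$ execute
  after $b$, then $a-b\ge jA-1$. The vertex work in $[b,-D)$ is less than
  $V_e+jA+1$, so that in $[a,-D)$ is less than $V_e+2$.

  The other edges execute at most $2\mu$ in $[a,-D)$, which is shorter than
  their periods. The free time for $e$ in this interval therefore exceeds
  $S_e+A/2-2-2\mu\ge S_e+1$. But the first of the three jobs of $e$ is
  released before $a$ and is unfinished at $-D$. This contradicts
  Lemma~\ref{lem:job}.
\end{proof}

\begin{theorem}\label{thm:conp}
  In the dynamic model, FP schedulability is strongly coNP-hard, even with
  implicit deadlines and RM priorities. It is coNP-complete if the
  parameters are written in unary.
\end{theorem}
\begin{proof}
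  Hardness follows from Lemma~\ref{lem:vc}. By Theorem~\ref{thm:exact}, a
  task and a vector of offsets certify unschedulability. With unary
  parameters, Eq.~\eqref{eq:B} can be tabulated in polynomial time at all
  grid points of $[-\sum_iT_i,0]$ that are needed.
\end{proof}

\subsection{Encoding Quantified Formulas}\label{sec:enc}

Eq.~\eqref{eq:B} evaluates $B_{i-1}$ at two times. Depending on $S_i$, it
can return the larger value, or $C_i$ plus the smaller value. Thus one task
can act as a quantifier, and its many jobs can serve all the nodes on one
level of an exponentially large tree. We first lay out this tree on the
integers.

\begin{definition}[QUANTIFIED 3-DNF]
  The input is a formula $\Psi=\mathsf Q_qx_q\cdots\mathsf Q_1x_1\,\psi$ with
  $\mathsf Q_i\in\{\exists,\forall\}$. Here $\psi$ is a disjunction of
  $m\ge1$ terms, each a conjunction of at most three literals on distinct
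  variables. The question is whether $\Psi$ is true.
\end{definition}

This problem and its complement are PSPACE-complete~\cite{SM73}. A
\emph{node of level $i$} is a vector $x\in\{0,1\}^q$ with
$x_1=\cdots=x_i=0$. For $i\ge1$, its children $x^0,x^1$ are the nodes of
level $i-1$ obtained by setting $x_i$ to $0$ and $1$. Let $v_0(x)$ be the
number of terms that $x$ satisfies. Let $v_i(x)$ be the maximum of
$v_{i-1}(x^0)$ and $v_{i-1}(x^1)$ if $x_i$ is existential, and their minimum
otherwise. All these values are integers in $[0,m]$. The formula $\Psi$ is
true exactly when $v^*:=v_q(0,\ldots,0)$ is positive.

We use Chinese remaindering, as is customary for periodic
tasks~\cite{BRH90}. Let $p_1<\cdots<p_m$ be the first $m$ primes above $3$,
let $\Pi$ be their product, and let $\kappa$ be the least power of two with
$\kappa\ge8\Pi$. Let $\epsilon_{ic}$ be $1$ if term $c$ contains $x_i$, $-1$
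if it contains $\neg x_i$, and $0$ otherwise. Choose a multiple $h_i$ of
$\kappa^{i-1}$ with
\[ 0<h_i\le\kappa^{i-1}\Pi\le\kappa^i/8,\qquad
   h_i\equiv\epsilon_{ic}\pmod{p_c}\quad\text{for all }c. \]
The \emph{address} of $x$ is $s(x)=-\sum_ix_ih_i$. Let $f_c(x)$ be the number
of false literals of term $c$ under $x$. Term $c$ is \emph{due} at the
integers $s\equiv-f_c(0)\pmod{p_c}$.

\begin{lemma}\label{lem:addr}
  Let $x$ be a node of level $i$, and let $s=s(x)$.
  \begin{enumerate}
  \item[(a)] We have $-\kappa^q/4\le s\le0$, and $\kappa^i$ divides $s$.
  \item[(b)] Term $c$ is due at $s$ if and only if $x$ satisfies it.
  \item[(c)] If $i\ge1$, term $c$ is due at exactly $(h_i-\epsilon_{ic})/p_c$
    integers in $(s-h_i,s]$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  Part (a) follows from the choice of the $h_j$. Since
  $f_c(x)=f_c(0)-\sum_jx_j\epsilon_{jc}$ lies in $[0,3]$, it is the remainder
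  of $s+f_c(0)$ modulo $p_c$. This gives (b). The remainder of
  $s-h_i+f_c(0)$ is $f_c(x^1)=f_c(x)-\epsilon_{ic}$. Subtracting the two
  quotients gives (c).
\end{proof}

\subsection{PSPACE-Hardness}\label{sec:dynpspace}

Sporadic tasks have no prescribed offsets. We obtain the required offsets
by perturbing the periods slightly, so that counting backwards from a
distant deadline leads to the desired release times. A highest-priority
\emph{clock} task hides the remaining errors, because it does not matter
where a release falls within an execution of the clock.

\begin{definition}[Reduction to a dynamic system]\label{def:dyn}
  Let $Z=m(q+1)+1$, $A=10Z$, $H=100A$, $G=H-A$, $\Lambda=\Pi\kappa^q$, and
  $N=2\Lambda^2H$. Let $\gamma_i$ be $m$ times the number of universal
  variables among $x_1,\ldots,x_i$, and let
  \[ \Gamma_i=h_iG-\sum_{c=1}^m\frac{h_i-\epsilon_{ic}}{p_c}
     -m\sum_{j=1}^{i-1}\frac{h_i}{\kappa^j}. \]
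  The tasks, in priority order, are:
  \begin{itemize}
  \item the \emph{clock}, with WCET $A$, no suspension, and period $H$;
  \item for each term $c$, a \emph{term task} of level $0$ with WCET $1$, no
    suspension, and nominal period $p_c$, which is due when $c$ is due;
  \item for $i=1,\ldots,q$, a \emph{gate} of level $i$ with WCET $m$ and
    nominal period $\kappa^i$, which is due at $s\equiv-h_i\pmod{\kappa^i}$;
    its suspension bound is $\Gamma_i$ if $x_i$ is universal and
    $\Gamma_i-m$ otherwise;
  \item task $\tau_n$, with $C_n=1/2$, $T_n=NH+A$, and
    $C_n+S_n=NG-\sum_jk_jC_j-\gamma_q$.
  \end{itemize}
  Here $j$ ranges over the term tasks and gates, which we call \emph{small}
  tasks. If $j$ has nominal period $P_j$ and is due at $s_j\in(-P_j,0]$, then
  $k_j=N/P_j$ and its actual period is $T_j=(NH-s_jH-A/2)/k_j$.
\end{definition}

Scaling by $2N$ gives integers with polynomially many bits. We have
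$|T_j-P_jH|\le P_j^2H/N\le1$, so the priorities are RM. Also,
$m\le\Gamma_i\le h_iH$. By Lemma~\ref{lem:light}, clock and term jobs finish
within $3A$, and jobs of gate $i$ finish within $\kappa^iH/4$. So only
$\tau_n$ can miss a deadline.

Let $t_s=sH+A$. For a run and an integer $s\le0$, let $\sigma_i(s)$ be the
time in $[t_s,NH)$ that is used neither by the clock nor by small tasks of
level at most $i$. Put
\[ F_i(s)=(N-s)G-\sum_{j\text{ of level}\,\le i}C_j\bigl(k_j+d_j(s)\bigr), \]
where $d_j(s)$ counts the integers in $(s,0]$ at which $j$ is due. Then
$C_n+S_n=F_q(0)-\gamma_q$. If $s$ is the address of a node of level $i\ge1$,
Lemma~\ref{lem:addr}(c) gives
\begin{equation}\label{eq:Gamma}
  F_{i-1}(s-h_i)-F_{i-1}(s)=\Gamma_i .
\end{equation}

\begin{lemma}\label{lem:dyncore}
  If the clock releases a job at $NH$, then
  $\sigma_q(0)\ge F_q(0)-\gamma_q-v^*$. Equality holds in some run in which
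  the clock executes throughout $[0,A)$ and $[NH,NH+A)$.
\end{lemma}
\begin{proof}
  Number the jobs of a small task $j$ released before $NH$ backwards from
  $0$. Job $\ell$ is released no later than $NH-\ell T_j$. For $u\ge0$, we say
  that job $\ell=k_j+u$ \emph{belongs to} $s=s_j-uP_j$. If $s\ge-2\Lambda$,
  then
  \begin{equation}\label{eq:drift}
    |NH-\ell T_j-(sH+A/2)|=u\,|T_j-P_jH|\le2\Lambda P_jH/N\le1,
  \end{equation}
  so this job is released before $t_s$. Exactly $k_j+d_j(s)$ job numbers are
  below $k_j$ or belong to integers above $s$.

  For a node $x$ of level $i$ with address $s$, put
  $b_i(x)=F_i(s)-\sigma_i(s)$. We prove by induction that
  $b_i(x)\le\gamma_i+v_i(x)$.

  Let $i=0$. The $\ell$-th last clock job before $NH$ is released by
  $(N-\ell)H$. So at most $N-s-1$ clock jobs execute in $[t_s,NH)$, and they
  leave at least $(N-s)G$. Term jobs that belong to integers below $s$ finish
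  before $t_s$. By Lemma~\ref{lem:addr}(b), those that belong to $s$ execute
  at most $v_0(x)$. Hence $b_0(x)\le v_0(x)$.

  Let $i\ge1$. Gate $i$ is due at $s-h_i$ and nowhere in $(s-h_i,s]$. Let
  $\beta$ be the amount executed after $t_s$ by its job that belongs to
  $s-h_i$, or $0$ if this job does not exist. Its earlier jobs are finished by
  then, so $b_i(x)\le b_{i-1}(x^0)+\beta$. By Eq.~\eqref{eq:Gamma}, the free
  time for gate $i$ in $[t_{s-h_i},t_s)$ is
  \[ \sigma_{i-1}(s-h_i)-\sigma_{i-1}(s)=\Gamma_i-b_{i-1}(x^1)+b_{i-1}(x^0). \]
  Let $S$ be the suspension bound of the gate. Lemma~\ref{lem:job} gives
  \[ b_i(x)\le\med\{b_{i-1}(x^0),\;b_{i-1}(x^0)+m,\;
     b_{i-1}(x^1)+m+S-\Gamma_i\}. \]
  The induction step follows, because all $v,v'\in[0,m]$ satisfy
  \begin{align*}
    \med\{v,v+m,v'\}&=\max\{v,v'\},\\
    \med\{v,v+m,v'+m\}&=m+\min\{v,v'\}.
  \end{align*}

  For equality, release the clock at $sH$ for $-2\Lambda\le s\le N$. Release
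  job $\ell$ of each small task $j$ at $NH-Z-\ell T_j$, omitting the jobs that
  belong to integers below $-2\Lambda$. Let all gate jobs be lazy until $t_0$.
  The jobs numbered $0$ fit into $[NH-Z,NH)$, so all small jobs finish by
  $NH$. The jobs numbered below $k_j$ are released after $t_0$. By
  Eq.~\eqref{eq:drift}, a job that belongs to $s$ is released in $[sH,t_s)$,
  where the clock executes. Thus every count above is exact, and
  Lemma~\ref{lem:job} holds with equality at every node.
\end{proof}

\begin{theorem}\label{thm:dyn}
  In the dynamic model, FP schedulability is PSPACE-hard, even with implicit
  deadlines and RM priorities.
\end{theorem}
\begin{proof}
  We show that $\tau_n$ can miss a deadline if and only if $\Psi$ is true. If
  $v^*>0$, add a lazy job of $\tau_n$, released at $0$, to the run that gives
  equality in Lemma~\ref{lem:dyncore}. Its free time up to its deadline is
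  $\sigma_q(0)=C_n+S_n-v^*$, so it misses the deadline.

  Conversely, let a job of $\tau_n$ released at $r$ miss its deadline. Its
  window $[r,r+T_n)$ has free time less than $C_n+S_n$. Since
  $T_n<(k_j+1)T_j$, at most $k_j+2$ jobs of each small task $j$ execute in the
  window. If at most $N$ clock jobs executed there, the free time would be at
  least $F_q(0)+A-2Z>C_n+S_n$. So at least $N+1$ clock jobs execute there.
  Shift time so that the last of them is released at $NH$. The first then
  finishes by $A$, so $r<t_0$. The window contains $[t_0,NH)$, and hence
  $\sigma_q(0)<C_n+S_n$. Lemma~\ref{lem:dyncore} gives $v^*>0$.
\end{proof}

\begin{corollary}
  Theorems~\ref{thm:conp} and~\ref{thm:dyn} remain true if the utilization
  $\sum_iC_i/T_i$ is at most any fixed positive constant.
\end{corollary}
\begin{proof}
  Both reductions work with any positive integer multiple of $H$ in place of
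  $H$. The WCETs do not depend on $H$, and every period is at least $H$.
\end{proof}

\section{Computational Complexity: Segmented Self-Suspension}
\label{sec:seg}

A job with one suspension interval cannot be lazy. However, a delay of its
first segment can reappear, one suspension later, as a late arrival of its
second segment. We use two such \emph{readers} per level to carry the values
of two children to their parent. Early releases could now create unwanted
delays, so we must bound release times from both sides. The first segment of
$\tau_n$ enforces these bounds, and its second segment checks the value at
the root.

\subsection{The Reduction}

We keep Section~\ref{sec:enc} and choose new constants:
\begin{gather*}
  Z=m+2q(m+1)+3,\quad A=10Z,\quad H=100A,\quad G=H-A,\quad\delta=1/10,\\
  Q=q+1,\quad\Lambda=Q\Pi\kappa^q,\quad M=3\Lambda^2H,\quad N=M^3,\quad L=NH.
\end{gather*}
\emph{Slot} $s$ starts at $z_s=(M+s)H$. A node $x$ of level $i$ is assigned
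the slot $u_i(x)=Qs(x)+i$, which lies in $[-\Lambda/2,\Lambda/2]$. Let
$\alpha_i=m$ if $i\ge1$ and $x_i$ is universal, and $\alpha_i=0$ otherwise.
Let $\theta_{i,b}=2m$ if $b=1$ and $x_i$ is existential, and
$\theta_{i,b}=m$ otherwise.

\begin{definition}[Small tasks]\label{def:small}
  The small tasks, in priority order, are:
  \begin{itemize}
  \item for each term $c$, a term task of level $0$ with WCET $1$, no
    suspension, span $0$, and nominal period $Qp_c$, which is due in slot $Qs$
    whenever $c$ is due at $s$;
  \item for $(i,b)=(1,0),(1,1),\ldots,(q,0),(q,1)$, a reader of level $i$ with
    span $\lambda_{i,b}=Qbh_i+1$ and segment vector
    \[ (1,\;\lambda_{i,b}H-A-\alpha_{i-1}-1-\theta_{i,b},\;m). \]
    Its nominal period is $Q\kappa^i/2$ if $b=0$ and $Q\kappa^i$ if $b=1$. It
    is due in the slots congruent to $i-\lambda_{i,b}$ modulo its nominal
    period.
  \end{itemize}
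  If small task $j$ has nominal period $P_j$ and is due in slot
  $s_j\in(-P_j,0]$, its actual period $T_j$ is given by
  \[ \widehat T_j=\frac{z_{s_j}+A/2+S_j}{M/P_j},\qquad
     k_j=\left\lceil\frac{L-Z+S_j}{\widehat T_j}\right\rceil,\qquad
     T_j=\frac{L-Z+S_j}{k_j}. \]
\end{definition}

For a node $x$ of level $i\ge1$, reader $(i,b)$ is due in slot
$u_{i-1}(x^b)=u_i(x)-\lambda_{i,b}$. The \emph{canonical releases} of $j$ are
$r_{j,\ell}=-S_j+\ell T_j$ for $0\le\ell\le k_j$. The last one is $L-Z$. We
say that job $\ell=M/P_j+u$ \emph{belongs to} slot $s=s_j+uP_j$. If
$|s|\le2\Lambda$, then $|u|P_j\le3\Lambda$ and $0<\ell\le M<k_j$. Moreover,
$|\widehat T_j-P_jH|\le P_j^2H/M$ and
$0\le\widehat T_j-T_j\le\widehat T_j^{\,2}/(L-Z)\le1/M$. Consequently
$|T_j-P_jH|\le1$, and
\begin{equation}\label{eq:mid}
  |r_{j,\ell}-(z_s+A/2)|\le|u|P_j^2H/M+\ell/M\le2
  \qquad\text{if }|s|\le2\Lambda .
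\end{equation}
Let $W_j$ be $k_jC_j$ plus the WCET of the last segment of $j$, and let
$W=\sum_jW_j$.

\begin{definition}[Reduction to a segmented system]\label{def:seg}
  Let $g^*=3L+A+\delta$, $D=g^*+L+A$, and $\omega=z_q+A/2$. The tasks, in
  priority order, are:
  \begin{itemize}
  \item the clock, with WCET $A$, no suspension, and period $H$;
  \item the small tasks;
  \item the \emph{output task}, with segment vector $(1,S_O,1)$, where
    $S_O=g^*-(z_q+A+\alpha_q+2)$, and period $T_O=g^*+L-Z-\omega$;
  \item task $\tau_n$, with period $D$ and segment vector
    \[ (NG-W-1+\delta,\;2L,\;NG-W-3+\delta). \]
  \end{itemize}
\end{definition}

Scaling by $10\prod_jk_j$ gives integers with polynomially many bits. A
reader of span $\lambda$ has $H/2\le S_j\le\lambda H$. We also have
$3L<T_O<4L<D$ and $T_O-S_O>L$. The priorities are RM.
Lemma~\ref{lem:light} applies to all tasks except $\tau_n$, with $E\le1.1A$.
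Their segments finish within $2.2A$ of arrival, and their jobs finish within
$S_j+5A<T_j$ of release. So only $\tau_n$ can miss a deadline.

\begin{lemma}\label{lem:window}
  In an interval of length at most $L+2A$, the clock executes at most $N+1$
  jobs, a small task $j$ executes at most $k_j+1$ jobs and at most $W_j$ work,
  and the output task executes at most $3$ work. In an interval of length $L$,
  the clock executes at most $NA$ work.
\end{lemma}
\begin{proof}
  The clock jobs in question are released within a range of length at most
  $L+3A<(N+1)H$. Those of $j$ are released within a range of length at most
  $L+S_j+7A<(k_j+1)T_j$. If a reader has $k_j+1$ such jobs, the first is
  released more than $k_jT_j-L-2A=S_j-Z-2A>3A$ before the interval. Its first
  segment is therefore outside the interval. In the same way, the output task
  has at most two such jobs, and if it has two, the first contributes only its
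  second segment. Finally, the clock executes at most $A$ in any interval of
  length $H$.
\end{proof}

\subsection{Evaluation of the Formula}

In the \emph{canonical pattern}, the clock releases jobs at $0,H,\ldots,NH$,
and the small tasks use their canonical releases. Job $0$ of a reader
suspends until time $0$, job $k_j$ does not suspend, and all its other jobs
suspend for $S_j$. The clock then executes exactly $NA$ in $[0,L)$, and each
small task $j$ executes exactly $W_j$ there.

We call a run \emph{aligned} if it satisfies two conditions. First, for
$|s|\le2\Lambda$, consecutive clock jobs are released at times $\rho_s$ with
$|\rho_s-z_s|\le3\delta$. Second, each small task $j$ has consecutive jobs
$0,\ldots,k_j$ such that job $\ell$ is released in
$[r_{j,\ell}-5A,\,r_{j,\ell}+Z]$. Execution and suspension times may be
arbitrary within their bounds.

\begin{lemma}\label{lem:segcore}
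  Consider an aligned run, a node $x$ of level $i$, and $u=u_i(x)$. If $i<q$,
  let $J$ be the job of reader $(i+1,x_{i+1})$ that belongs to slot $u$. If
  $i=q$, let $J$ be an output job released by $\rho_u+A$. Then the first
  segment of $J$ finishes by
  \[ \rho_u+A+\alpha_i+v_i(x)+1 . \]
  Equality holds in the canonical pattern, where for $i=q$ we release $J$ at
  $\omega$.
\end{lemma}
\begin{proof}
  Consider a small job of span $\lambda$ that belongs to a slot $s$ with
  $|s|\le2\Lambda$. By Eq.~\eqref{eq:mid}, it is released between $z_s-5A$ and
  $\rho_s+A$, and it finishes by $z_{s+\lambda}+7A$. So it can be pending in
  $I=[z_u-H/2,z_u+H/2)$ only if it \emph{covers} $u$, meaning that
  $s\le u\le s+\lambda$. Jobs with $|s|>2\Lambda$ are not pending in $I$, since
  each small task has a job belonging to $[-2\Lambda,-\Lambda]$ and one
  belonging to $[\Lambda,2\Lambda]$.

  We list the relevant jobs that cover $u=Qs(x)+i$, using
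  Lemma~\ref{lem:addr}. Term jobs cover only multiples of $Q$. For
  $1\le i'\le i$, the only job of reader $(i',b)$ that covers any of the slots
  $Qs(x),\ldots,Qs(x)+q$ has $Qs(x)+i'$ as its last covered slot. Hence the
  jobs of level at most $i$ that cover $u$ are the $v_0(x)$ jobs of the
  satisfied terms if $i=0$, and one job of each reader of level $i$ if
  $i\ge1$. If $i<q$ and $x_{i+1}=1$, then $\kappa^{i+1}/2$ does not divide
  $s(x)$, so no job of reader $(i+1,0)$ covers $u$. Within $I$, the clock
  executes only in $[\rho_u,\rho_u+A)$.

  It therefore suffices to show that the listed jobs have at most
  $\alpha_i+v_i(x)$ work left at $\rho_u+A$, with equality in the canonical
  pattern. In that pattern all this work will be ready at $\rho_u+A$, and $J$
  is released while the clock executes. For $i=0$, the claim is immediate.

  For $i\ge1$, write $v^b=v_{i-1}(x^b)$. By induction, the first segments of
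  the two readers finish before $I$. Since
  $\rho_u-\rho_{u-\lambda}\ge\lambda H$, the second segment of reader $(i,b)$
  arrives by
  \[ a_b=\rho_u-\theta_{i,b}+v^b\le\rho_u . \]
  In the canonical pattern it arrives exactly at $a_b$. Before $\rho_u$, these
  two segments are delayed in $I$ only by each other. Let $w$ be their
  remaining work at $\rho_u$.
  \begin{itemize}
  \item Suppose that $x_i$ is universal, and let $v^b$ be the smaller value.
    If segment $b$ is finished at $\rho_u$, then $w\le m$. Otherwise the two
    segments fill $[a_b,\rho_u)$, so $w\le2m-(m-v^b)=m+v^b$. In the canonical
    pattern neither starts before $a_b$, so $w=m+v^b$.
  \item Suppose that $x_i$ is existential. If segment $1$ is unfinished at
    $\rho_u$, the two segments fill $[a_1,\rho_u)$, so $w\le v^1$. Otherwise
    only segment $0$ can remain. It has the higher priority and arrives by
    $a_0$, so $w\le v^0$. In the canonical pattern neither starts before
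    $a_1\le a_0$, and segment $0$ does not start before $a_0$. So
    $w=\max\{v^0,v^1\}$.
  \end{itemize}
  In both cases $w\le\alpha_i+v_i(x)$. In the canonical pattern equality holds,
  and all of $w$ is still left at $\rho_u+A$.
\end{proof}

\begin{lemma}\label{lem:segyes}
  If $\Psi$ is true, then $\tau_n$ can miss a deadline.
\end{lemma}
\begin{proof}
  Use the canonical pattern and a copy of it shifted by $g^*$. Release an
  output job at $\omega$. By Lemma~\ref{lem:segcore}, its first segment
  finishes no earlier than $z_q+A+\alpha_q+2$, so it can suspend until $g^*$.
  Release the next output job at $\omega+T_O=g^*+L-Z$, without suspension.

  Release $\tau_n$ at $0$. The higher-priority work in $[0,L)$ is $NA+W+1$, so
  its first segment has $\delta$ left at $L$ and finishes at $L+A+\delta$. Let
  it suspend until $g^*$. The higher-priority work in $[g^*,g^*+L)$ is
  $NA+W+3$, so its second segment has $\delta$ left at $g^*+L$. The clock then
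  executes until the deadline $D$.
\end{proof}

\begin{lemma}\label{lem:segno}
  If $\tau_n$ can miss a deadline, then $\Psi$ is true.
\end{lemma}
\begin{proof}
  Let the job that misses its deadline be released at $0$. Let its first
  segment finish at $f$ and its second segment arrive at $g\le f+2L$. By
  Lemma~\ref{lem:window}, $f\le L+A+2+\delta$, and the second segment finishes
  by $g+L+A+\delta$. As this time exceeds $D$,
  \[ g^*-\delta<g\le g^*+2\qquad\text{and}\qquad f>L+A . \]

  \emph{The second segment.} It is unfinished at $g+L\le D$. So $[g,g+L)$
  contains more than $NA+W+3-\delta$ higher-priority work. By
  Lemma~\ref{lem:window}, the output task executes more than $3-\delta$ there.
  It does so with two jobs $J_1,J_2$, and the second segment of $J_1$ executes
  more than $1-\delta$ after $g$. Job $J_1$ is released before
  $g+L-T_O\le\omega+Z+2$.

  The second segment of $J_1$ arrives after $g^*-\delta$. Otherwise the
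  processor would be busy throughout $[g^*-\delta,D)$, which has length
  $L+A+\delta$. But by Lemma~\ref{lem:window} and the deadline miss, the work
  executed there is less than $(N+1)A+W+3+C_n^2=L+A+\delta$.

  \emph{The first segment.} The output jobs before $J_1$ finish before $0$,
  because $T_O-S_O>L$. So the output task executes less than $1+\delta$ in
  $[0,L+A)$. Since $f>L+A$, the clock and the small tasks together execute more
  than $(N+1)A+W-2\delta$ in $[0,L+A)$, and more than $NA+W-2\delta$ in $[0,L)$.

  By the first bound and Lemma~\ref{lem:window}, each of $N+1$ clock jobs
  executes more than $A-2\delta$ in $[0,L+A)$. The first is released after
  $-2\delta$ and the last before $L+2\delta$. Hence they are released within
  $2\delta$ of $0,H,\ldots,NH$.

  By the second bound, each small task $j$ executes more than
  $W_j-2\delta>k_jC_j$ in $[0,L)$, and so has $k_j+1$ jobs there. The first is
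  released after $-S_j-5A=r_{j,0}-5A$ and the last before $L=r_{j,k_j}+Z$.
  Their releases are at least $T_j$ apart, so the run is aligned.

  \emph{The value at the root.} Lemma~\ref{lem:segcore} applies to $J_1$, since
  $\omega+Z+2\le\rho_q+A$. The second segment of $J_1$ thus arrives by
  \[ z_q+3\delta+A+\alpha_q+v^*+1+S_O=g^*+v^*-1+3\delta . \]
  It arrives after $g^*-\delta$, so $v^*>1-4\delta>0$.
\end{proof}

\begin{theorem}\label{thm:seg}
  In the segmented model, FP schedulability is PSPACE-hard, even with implicit
  deadlines, RM priorities, and at most one suspension interval per task.
\end{theorem}
\begin{proof}
  The reduction takes polynomial time. By Lemmas~\ref{lem:segyes}
  and~\ref{lem:segno}, the system is schedulable exactly when $\Psi$ is false.
\end{proof}

\section{EDF Scheduling and Completeness}\label{sec:complete}

\subsection{Hardness under EDF}

Widely separated parameters make deadline-based priorities agree with fixed
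ones; compare~\cite[Proposition~3]{GCC21}. In Definitions~\ref{def:dyn}
and~\ref{def:seg}, let $R_j$ be the response-time bound that we derived from
Lemma~\ref{lem:light}. In both systems, $T_j-R_j>T_{j-1}$ for $1<j<n$. The
deadline of a pending job of $\tau_j$ is more than $T_j-R_j$ away. So EDF
orders the pending jobs of $\tau_1,\ldots,\tau_{n-1}$ as RM does, as long as
Lemma~\ref{lem:light} applies. Only $\tau_n$ has to be changed.

\begin{theorem}\label{thm:edf}
  In both models, EDF schedulability is PSPACE-hard, even with implicit
  deadlines.
\end{theorem}
\begin{proof}
  \emph{Dynamic model.} In Definition~\ref{def:dyn}, keep $C_n=1/2$, and set
  $T_n=NH$ and $C_n+S_n=F_q(0)-\gamma_q+Z-3/2$. Lemma~\ref{lem:light} applies to
  the whole system, so only $\tau_n$ can miss a deadline.

  If $v^*\ge1$, take the run that gives equality in Lemma~\ref{lem:dyncore}.
  Delete the clock job released at $NH$ and the small jobs numbered $0$. The
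  latter have total WCET $Z-1$. A lazy job of $\tau_n$ released at $0$ now has
  the lowest priority. Its free time up to its deadline is
  $F_q(0)-\gamma_q-v^*+Z-1<C_n+S_n$, so it misses the deadline.

  Conversely, let the first miss be at $NH$, by a job $J$ of $\tau_n$. Delete
  all jobs of lower priority than $J$. The $\ell$-th last remaining job of any
  other task $j$ is released by $NH-\ell T_j$. These are the release bounds
  used in Lemma~\ref{lem:dyncore}, with the jobs numbered $0$ absent. Of the
  earlier jobs of $\tau_n$, only one can execute after $-NH$. Count it as work
  of level $0$. What it executes after $t_s$, plus the clock work that it
  pushes past $t_s$, is at most $1/2$. So the base case of that lemma loses at
  most $1/2$, and the induction passes this loss on unchanged. The free time of
  $J$ is thus at least $F_q(0)+Z-1-\gamma_q-v^*-1/2=C_n+S_n-v^*$. Hence $v^*>0$.

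  \emph{Segmented model.} In Definition~\ref{def:seg}, append to $\tau_n$ a
  suspension $5L$ and a third segment $\delta$, and set $T_n=D+5L+\delta$. As
  long as the first two segments of $\tau_n$ have delayed no other task,
  Lemma~\ref{lem:light} applies with the third segment included in $E\le1.1A$.
  A clock job is delayed by at most $\delta$, so the first sentence of
  Lemma~\ref{lem:window} also holds. Therefore the first two segments end
  within $D+3$ of the release. Until then, their deadline is at least
  $5L-3>T_O$ away, so they have the lowest priority. By induction over the
  scheduling events, they never delay another task. The schedule is thus RM
  except for third segments, and only $\tau_n$ can miss a deadline.

  If $\Psi$ is true, the run of Lemma~\ref{lem:segyes}, followed by a full
  suspension, misses the new deadline. Conversely, consider the first miss, by
  a job released at $0$. In the last $\delta$ time units before its deadline,
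  all other pending jobs have later deadlines. So its second segment must have
  finished after $D$. We repeat the proof of Lemma~\ref{lem:segno}. The only
  change is that the previous third segment, which ends by time $0$, may delay
  the first clock job by $\delta$. This job is then released after $-3\delta$,
  and the clock executes at most $NA+\delta$ in $[0,L)$. Each small task still
  executes more than $W_j-3\delta>k_jC_j$ there. The run is again aligned, and
  $v^*>0$.
\end{proof}

\subsection{Membership in PSPACE}

A run is \emph{normal} if every job and segment takes its WCET and, in the
dynamic model, every job is lazy until some time. The next lemma is close to
the weak sustainability result of Cerqueira et al.~\cite{CNB18}.

\begin{lemma}\label{lem:normal}
  In either model, under FP or EDF, if some run misses a deadline, then some
  normal run does.
\end{lemma}
\begin{proof}
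  We keep the release times, and hence the priority order of the jobs. In the
  segmented model, regard each segment as an ordinary job released at its
  original arrival time. Within a job, give earlier segments higher priority.
  Raise all execution times to their WCET. No finishing time decreases. Up to
  its first miss, the result is a valid run in which each segment arrives at
  the later of its original arrival and the end of its predecessor. Indeed, no
  suspension becomes longer.

  In the dynamic model, let $J$ be a job that misses first, and let $r$ be its
  release time. Delete the jobs of lower priority. Let all jobs take their
  WCET, let $J$ be lazy, and let the others be lazy until $r$. We may assume
  that none of the others now misses its deadline. Apply the induction behind
  Eq.~\eqref{eq:X} to the jobs released before $r$, one job at a time in
  priority order. Lemma~\ref{lem:job} gives an inequality in the old run and an
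  equality in the new one. So the higher-priority work left at $r$ does not
  decrease. Since no higher-priority job suspends after $r$, job $J$ still
  misses its deadline, as in Eq.~\eqref{eq:R}.
\end{proof}

To search the normal runs, we use the region construction of Alur and
Dill~\cite{AD94}, in the spirit of task automata~\cite{FKPY07}.

\begin{lemma}\label{lem:pspace}
  In both models, FP and EDF schedulability are in PSPACE.
\end{lemma}
\begin{proof}
  In a normal run, a pending job is in one of three phases. It is \emph{lazy}
  (dynamic model), \emph{suspended} (segmented model), or \emph{active}, which
  means that it stays ready until the end of the job or segment. We describe a
  state by the phases, the segment numbers, and at most $2n+1$ \emph{stamps}:
  \begin{itemize}
  \item the current time $t$;
  \item the last release of each task $\tau_i$, forgotten once it is more than
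    $T_i$ old;
  \item for an active or lazy job, $t$ plus the remaining work of the
    higher-priority active jobs, plus its own remaining work or remaining
    suspension budget, respectively;
  \item for a suspended job, the latest time at which it may resume.
  \end{itemize}
  Here remaining work refers to the current segment. An event is a release or
  the end of a phase. Between events, only $t$ changes. An active phase ends
  when $t$ reaches its stamp. The other phases may end at any time up to their
  stamps.

  When a job becomes active with work $c$, its stamp is $c$ plus the stamp of
  the next higher-priority active job, or $c+t$ if there is none. At the same
  time, $c$ is added to the stamps of all lower-priority active and lazy jobs.
  The stamp of a new lazy job is formed in the same way with $S_i$ in place of
  $c$, and no other phase stamp changes. A new suspension has stamp $t$ plus
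  its bound.

  Thus all updates copy stamps and add integers. All tests, including those for
  releases, EDF priorities, and deadline misses, compare differences of stamps
  with integers. Hence applying a warp to a state does not affect whether a
  miss is reachable from it. After each event, apply a warp that makes $t=0$
  and makes all stamps multiples of $1/(2n+1)$. By another warp, which fixes
  these stamps, the next event can be taken at a multiple of $1/(4n+2)$. All
  stamps have absolute value at most $\sum_i(C_i+S_i+T_i)$, and no longer wait
  between events is needed. So a run with a miss can be guessed event by event
  in polynomial space. The lemma follows from Savitch's theorem~\cite{Sav70}
  that nondeterministic and deterministic polynomial space coincide.
\end{proof}

We can now state the full classification.

\begin{theorem}\label{thm:main}
  Deciding whether a constrained-deadline sporadic self-suspending task system
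  is schedulable on one preemptive processor is PSPACE-complete. This holds for
  the dynamic and for the segmented model, under FP and under EDF scheduling.
  Each case remains PSPACE-complete with implicit deadlines, and the FP cases
  remain so with RM priorities in addition.
\end{theorem}
\begin{proof}
  Combine Theorems~\ref{thm:dyn}, \ref{thm:seg}, and~\ref{thm:edf} with
  Lemma~\ref{lem:pspace}.
\end{proof}

The theorem also holds in discrete time. The runs that we constructed are
integral after scaling, and the integral states can be searched directly.

\begin{corollary}\label{cor:milp}
  Unless $\mathrm{PSPACE}=\mathrm P^{\mathrm{NP}}$, none of these problems has
  an exact test that takes polynomial time apart from calls to an MILP solver.
\end{corollary}
\begin{proof}
  An MILP can be solved in polynomial time with an NP oracle.
\end{proof}

\section{Conclusions and Discussions}

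Self-suspension raises uniprocessor schedulability analysis from NP or coNP
to PSPACE-completeness. For implicit deadlines under EDF, the problem without
suspensions needs only a utilization test. The gap found in~\cite{Chen16a}
concerned one particular MILP. Corollary~\ref{cor:milp} shows that, once many
tasks may suspend, no MILP built in polynomial time is exact unless the
polynomial hierarchy collapses. For the dynamic model under FP scheduling, the
worst case nevertheless has the simple form of Theorem~\ref{thm:exact}, against
which sufficient tests can be checked on small systems.

Our PSPACE reductions use exponentially large periods. For the dynamic model
under FP scheduling, Theorem~\ref{thm:conp} shows that polynomially bounded
parameters cannot suffice unless coNP${}={}$PSPACE. We do not know whether EDF
schedulability is PSPACE-hard in the strong sense. The exact complexity of
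choosing a feasible priority assignment is also not settled here.

\end{document}
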